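\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[in]{fullpage}
\newcommand{\bQ}{\mathbb Q}\newcommand{\bZ}{\mathbb Z}\newcommand{\bF}{\mathbb F}
\newcommand{\cA}{\mathcal A}\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\fo}{\mathfrak o}\newcommand{\fp}{\mathfrak p}
\newcommand{\fS}{\mathfrak S}\newcommand{\fM}{\mathfrak M}\newcommand{\fN}{\mathfrak N}
\newcommand{\wt}{\widetilde}\newcommand{\fppf}{\mathrm{fppf}}
\DeclareMathOperator{\Sel}{Sel}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\lcm}{lcm}\DeclareMathOperator{\Spec}{Spec}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
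\newtheorem{eg}[subsection]{Example}

\begin{document}
\title{Selmer groups of congruent abelian varieties with arbitrary reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G10; Secondary 14K02, 14L15}
\keywords{Abelian variety, Selmer group, Breuil--Kisin module, descent datum}

\begin{abstract}
\v{C}esnavi\v{c}ius proved that the $\phi$-Selmer group of an abelian variety $A$ over a number field is determined by the Galois module $A[\phi]$ if $\deg\phi$ is prime to the Tamagawa factors and if, at the places $v\mid\deg\phi$, the reduction is good and $e_v<p_v-1$. We remove the hypothesis on the reduction: in dimension $g$ it suffices that $e_vN_g<p_v-1$, where $N_g=12,60,126,240,\dots$ is explicit and $O(g^2\log\log g)$. The constant $N_g$ is optimal. For every $p$ and $g$, at most one value of the ramification index remains undecided, and for elliptic curves none does. In the same range we characterize the congruences that preserve the Selmer groups over all finite extensions. For the remaining primes we prove that a congruence modulo $p^{m+s}$ suffices, with $s$ bounded in terms of $g$ and the degree of the field.
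\end{abstract}
\maketitle

\section{Introduction}

Consider an isogeny $\phi\colon A\to B$ of abelian varieties over a number field $K$. The local conditions that cut $\Sel_\phi A$ out of $H^1(K,A[\phi])$ are defined by means of the points of $B$, and one may ask whether the Galois module $A[\phi]$ already determines them. For $p^\infty$-Selmer groups and Tate modules, this is so by the work of Bloch and Kato \cite{BK90}. At finite level, \v{C}esnavi\v{c}ius \cite[Thm.~1.1]{Ces16} gave a positive answer under three hypotheses: $\deg\phi$ is prime to the Tamagawa factors, $A$ has good reduction at every $v\mid\deg\phi$, and $e_v<p_v-1$ for these $v$. Here $e_v$ is the absolute ramification index of $v$ and $p_v$ is its residue characteristic.

The second hypothesis excludes a set of primes that is unbounded as $A$ varies, even for elliptic curves over $\bQ$. Our goal is to remove it, to find the bound on $e_v$ that is then needed, and to treat the primes that violate this bound. The statement requires three definitions.

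First, for nonzero abelian varieties $A$ and $A'$ and a finite place $v$, let $N_v(A,A')$ be the largest order of an eigenvalue of an element of the inertia group at $v$ acting on $\Hom(V_\ell A,V_\ell A')$, where $\ell\ne p_v$. It equals $1$ if both reductions are semiabelian. If both dimensions are at most $g$, then it is at most
\[
N_g=\max\{\lcm(n,n') : [\bQ(\mu_n):\bQ]\le 2g,\ [\bQ(\mu_{n'}):\bQ]\le 2g\},
\]
because the characteristic polynomials of inertia have integer coefficients (\S\ref{inertia}). One has $N_1=12$, $N_2=60$, $N_3=126$, and $N_4=240$. In general, $N_g\ge 2g(2g+1)$, and $N_g=O(g^2\log\log g)$ because $[\bQ(\mu_{N_g}):\bQ]\le 4g^2$.

Second, at every finite place $v$ the rigid uniformization of $A$ provides subgroups $T[n]\subset G[n]\subset A[n]_{K_v}$, the \emph{toric} and the \emph{finite} parts (\S\ref{unif}). They are $0$ and $A[n]$ if the reduction is potentially good. We call a homomorphism $A[n]\to A'[n]$ \emph{filtered} if it respects both parts at every finite place.

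Third, we call a triple $(p,g,e)$ \emph{exceptional} if there are
\begin{itemize}
\item a number field $K$ with $e_v\le e$ for all $v\mid p$,
\item $K$-isogenies $\phi\colon A\to B$ and $\phi'\colon A'\to B'$ of $p$-power degree in dimensions at most $g$, with a $K$-isomorphism $f\colon A[\phi]\to A'[\phi']$, and
\item a finite extension $L/K$ over which $A$ and $A'$ have good reduction everywhere,
\end{itemize}
such that $f_*(\Sel_\phi A_L)\ne\Sel_{\phi'}A'_L$.

\begin{thm}\label{main}
Let $A$ and $A'$ be nonzero abelian varieties of dimensions at most $g$ over a number field $K$. Let $L$ denote a finite extension of $K$, and let $c_{A,w}$ denote the Tamagawa factor of $A$ at a finite place $w$ of $L$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item {\upshape(\S\ref{pf-a}.)} Let $\phi\colon A\to B$ and $\phi'\colon A'\to B'$ be $K$-isogenies. Assume that $\deg\phi$ is prime to $\prod_w c_{B,w}c_{A',w}$ and that
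\[
e_v\,N_v(A,A')<p_v-1\qquad\text{for every }v\mid\deg\phi,
\]
as is the case if $e_vN_g<p_v-1$ for these $v$. Then every $K$-homomorphism $f\colon A[\phi]\to A'[\phi']$ satisfies
\[
f_*(\Sel_\phi A_L)\subset\Sel_{\phi'}A'_L.
\]

\item {\upshape(\S\ref{pf-b}.)} Let $p$ be any prime. Let $p^\omega$ be the largest order of the image of a wild inertia group at a place $v\mid p$ acting on $V_\ell(A\times A')$, and set
\[
\lambda=\Big\lfloor\log_p\frac{2gp}{p-1}\Big\rfloor,\qquad
s=\max_{v\mid p}\Big(\Big\lfloor\log_p\frac{p\,e_vN_g}{p-1}\Big\rfloor+4\ord_p e_v\Big)+\lambda+6\omega.
\]
(One has $\omega\le 4gp/(p-1)^2$. If $p>2g+1$, then $\lambda=\omega=0$. If $e_vN_g<p-1$ for all $v\mid p$, then $s=0$.) Let $f\colon A[p^n]\to A'[p^n]$ be a $K$-homomorphism.
\begin{enumerate}[label={\upshape(\roman*)}]
\item If $f$ is filtered, then $p^sf_*(\Sel_{p^n}A_L)\subset\Sel_{p^n}A'_L$ for every $L$.
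\item If $f_*(\Sel_{p^n}A_L)\subset\Sel_{p^n}A'_L$ for every $L$, then $f$ is filtered.
\item For all $f$ and $L$, one has $c\,p^{2s}f_*(\Sel_{p^n}A_L)\subset\Sel_{p^n}A'_L$ with $c=\lcm_w(c_{A,w}c_{A',w})$.
\end{enumerate}

\item {\upshape(\S\ref{pf-c}.)} For a prime $p$, set $e_0=\lceil (p-1)/N_g\rceil$. The triple $(p,g,e)$ is not exceptional if $e<e_0$, and it is exceptional if $e>e_0$. The triple $(p,g,e_0)$ is exceptional if $g=1$, if $p\equiv\pm1\bmod N_g$, or if $p\le 2g+1$.
\end{enumerate}
Thus, if $e_vN_g<p_v-1$ for all $v\mid\deg\phi$ and $\deg\phi$ is prime to $\prod_w c_{A,w}c_{B,w}$, then $\Sel_\phi A_L$ is determined by the Galois module $A[\phi]$, whatever the reduction of $A$. For every $g$, this becomes false if $N_g$ is replaced by a smaller number.
\end{thm}

\begin{cor}\label{uniform}
There is an integer $D\ge1$ that depends only on $g$ and $[K:\bQ]$, has no prime factor larger than $N_g[K:\bQ]+1$, and has the following property. For every $m\ge1$, a $K$-isomorphism $f\colon A[Dm]\to A'[Dm]$ such that $f$ and $f^{-1}$ are filtered identifies $\Sel_mA_L$ with $\Sel_mA'_L$ for every finite $L/K$. In particular, for abelian varieties with potential good reduction everywhere, $A[Dm]$ determines all the $\Sel_mA_L$.
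\end{cor}

\begin{proof}
The number $s$ has an upper bound $s_p$ that depends only on $p$, $g$, and $[K:\bQ]$ and vanishes for $p>N_g[K:\bQ]+1$. Set $D=\prod_p p^{s_p}$, and let $f_m$ be the restriction of $f$ to $A[m]$. In the notation of \S\ref{conv}, one has $\partial_{f_m}=D\,\partial_f$. This map vanishes over every completion of $L$ by \S\ref{pf-b}, applied to the primary components of $f$. The same holds for $f^{-1}$.
\end{proof}

\begin{rem}
The hypothesis $e_v<p_v-1$ enters \cite{Ces16} through Raynaud's theorem \cite{Ray74} on the uniqueness of finite flat models. One could apply that theorem over a field of semiabelian reduction, but the ramification index of such a field can grow faster than any power of $g$. We show that only the orders of the ratios of two eigenvalues of inertia matter. For good reduction $N_v(A,A')=1$, so (a) contains the final conclusion of \cite[Thm.~1.1]{Ces16}.
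\end{rem}

\begin{rem}
The use of toric parts comes from Mazur and Rubin \cite[Thm.~3.1]{MR15}. They treat elliptic curves whose reduction at each $v\mid p$ is either potentially multiplicative, or good with $e_v<p-1$. Part (b) allows all dimensions and all reduction types, and for $s=0$ its criterion is necessary as well as sufficient. For $p\le3$, in the cases that they cover, Mazur and Rubin need only one additional power of $p$, which is less than our $s$.
\end{rem}

\begin{rem}
For good reduction and arbitrary $e_v$, comparisons up to a bounded power of $p$ follow from the extension theorems of Bondarko, Liu, and Vasiu--Zink; see \cite{VZ12} and the references there. (When $p\mid e_v$, the exponent stated in \cite{Bon06} is smaller than that of Proposition \ref{extend}; we do not use it.) For crystalline representations, congruences between Bloch--Kato conditions are studied by Iovita--Marmora \cite{IM15} and by Min \cite{Min26}. Nekov\'a\v{r} \cite{Nek18} compares the local conditions of congruent tame potentially Barsotti--Tate representations for the purposes of the parity conjecture. We know of no earlier result that identifies the local conditions for arbitrary reduction above $p$.
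\end{rem}

\begin{rem}
Some questions remain open. Part (c) does not decide the case $e=e_0$ for all $p$ when $g\ge2$, and its examples are isogenies that need not be multiplications by integers. For $p\equiv1\bmod N_g$, the exponent $s$ is optimal up to a factor of $5$ (Remark \ref{lower}). For wild reduction above $p$, however, our bound on $s$ is linear in $g$, and we do not know whether a logarithmic bound holds.
\end{rem}

\begin{eg}
Let $A$ and $A'$ be elliptic curves over $\bQ$ with $A[p^m]\cong A'[p^m]$, and suppose that $p$ does not divide their Tamagawa factors over $L$. If $p\ge17$, then $\Sel_{p^m}A_L\cong\Sel_{p^m}A'_L$. The same holds for $p\ge5$ if the two curves have the same semistability defect $n\in\{1,2,3,4,6\}$ at $p$: the ratios of eigenvalues then lie in $\{\zeta^2:\zeta\in\mu_n\}$, so $N_p(A,A')\le3$. On the other hand, $(p,1,1)$ is exceptional for every $p\le13$.
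\end{eg}

\subsection{The contents of the paper}
In \S\ref{sec-ext} we prove an extension theorem for homomorphisms between truncated $p$-divisible groups with tame descent data. We use it in \S\ref{sec-loc} to compare the images of local Kummer maps, and we deduce Theorem \ref{main} (a) and (b) in \S\ref{sec-gl}. The examples that prove (c) are constructed in \S\ref{sec-sharp}. The appendix states the standard facts about Breuil--Kisin modules and uniformization that we use.

\subsection{Conventions}\label{conv}
Finite flat group schemes are commutative. For a nonarchimedean local field $k$, we write $\fo_k$ for its ring of integers and $\breve k$ for the completion of its maximal unramified extension. Let $\phi\colon A\to B$ and $\phi'\colon A'\to B'$ be isogenies over a field of characteristic $0$, and let $f\colon A[\phi]\to A'[\phi']$ be a homomorphism. For an overfield $F$, we write $\kappa_\phi$ for the Kummer map and $\partial_f$ for the composite
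\[
\partial_f\colon B(F)\xrightarrow{\ \kappa_\phi\ }H^1(F,A[\phi])\xrightarrow{\ f_*\ }H^1(F,A'[\phi'])\longrightarrow H^1(F,A').
\]
Thus $\partial_f$ vanishes on $B(F)$ if and only if $f_*$ maps the image of $\kappa_\phi$ into that of $\kappa_{\phi'}$.

\section{Extending homomorphisms in the presence of tame descent data}\label{sec-ext}

In this section $k$ is a finite extension of $W[1/p]$ of degree $e$, where $W=W(\overline\bF_p)$, and $\nu=\ord_pe$. We fix an integer $d$ prime to $p$. Let $\wt k/k$ be the extension of degree $d$, let $\wt\fo$ be its ring of integers, and set $\wt e=de$ and $\Gamma=\Gal(\wt k/k)=\mu_d(W)$. If $\pi$ is a uniformizer of $k$ with Eisenstein polynomial $P$, then $\pi^{1/d}$ is a uniformizer of $\wt k$ with Eisenstein polynomial $E(u)=P(u^d)$. We use the associated Breuil--Kisin modules over $\fS=W[[u]]$ (\S\ref{BK}).

\subsection{Types}
A \emph{$\Gamma$-group} is a $p$-divisible group, or a finite flat group scheme of $p$-power order, over $\wt\fo$ with a semilinear action of $\Gamma$. Its generic fiber descends to $k$. Let $\zeta\in\Gamma$ act on $\fS$ by $u\mapsto\zeta u$. The structure of a $\Gamma$-group on $X$ amounts to a semilinear action of $\Gamma$ on $\fM(X)$ that commutes with $\varphi$. Equivalently, it is a $\bZ/d\bZ$-grading of $\fM(X)$ for which $u$ has degree $1$ and $\varphi$ multiplies degrees by $p$.

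If $X$ is $p$-divisible, then $\fM(X)$ has a homogeneous basis. The set of the degrees of its elements is the \emph{type} of $X$. By \S\ref{BK} (2), the type is determined by the action of $\Gamma$ on the special fiber, so it does not depend on $\pi$.

\subsection{Pole orders}
For a matrix $\Theta$ over $(\fS/p^n)[1/u]$, let $t(\Theta)$ be the least $t\ge0$ such that $u^t\Theta$ has entries in $\fS/p^n$. Multiplication by a matrix over $\fS$ does not increase $t$, and $t(\varphi(\Theta))=p\,t(\Theta)$.

If $p\mid e$, then for the rest of this section we choose $\pi$ so that its trace to $W$ has $p$-adic valuation at most $\nu+1$. This is possible because the traces of the uniformizers $\pi$ and $\pi+p$ differ by $ep$. This choice, the comparison of pole orders under Frobenius, and the splitting of $E$ by exponents modulo $p$ are taken from Vasiu and Zink \cite{VZ12}. For a pole estimate with descent data, see also \cite[Lemma 4.1.32]{CEGS19}.

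\begin{lemma}\label{poles}
If $E\,\varphi(\Theta)=\Psi\,\Theta\,\Phi'$ for matrices $\Psi$ and $\Phi'$ over $\fS$, then
\[
t(p^{4\nu+b}\Theta)\le\frac{\wt e}{p^b(p-1)}\qquad\text{for every }b\ge0.
\]
\end{lemma}

\begin{proof}
Set $t_i=t(p^i\Theta)$ and $\varepsilon=\wt e/(p-1)$. The hypothesis gives $t(E\varphi(p^i\Theta))\le t_i$. Write $E=u^{\wt e}+p\theta$ with $\theta\in\fS^\times$. From
\begin{equation}\label{basic}
E\,\varphi(p^i\Theta)=u^{\wt e}\varphi(p^i\Theta)+\theta\,\varphi(p^{i+1}\Theta)
\end{equation}
we get $p\,t_{i+1}\le\max(t_i,\,p\,t_i-\wt e)$. In other words,
\begin{equation}\label{rec}
t_{i+1}\le t_i/p\quad\text{if }t_i\le\varepsilon,\qquad\qquad t_{i+1}\le t_i-\wt e/p\quad\text{if }t_i>\varepsilon.
\end{equation}
It therefore suffices to prove that $t_{4\nu}\le\varepsilon$.

Write $E=\sum_{j=0}^{p-1}u^j\varphi(E_j)$ with $E_j\in W[u]$. No power of $u$ occurs in two different summands of $E\varphi(\Theta)=\sum_ju^j\varphi(E_j\Theta)$, so
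\begin{equation}\label{parts}
p\,t(E_j\Theta)\le t_0+j\qquad\text{for }0\le j<p.
\end{equation}

Suppose that $\nu=0$. Then $E_0\in p\fS^\times$, so \eqref{parts} gives $p\,t_1\le t_0$. Now \eqref{basic} for $i=0$ gives $p\,t_0-\wt e\le t_0$, that is, $t_0\le\varepsilon$.

Suppose that $\nu\ge1$. Then $E_0$ is Eisenstein of degree $\wt e/p$, so $\fS/E_0$ is a discrete valuation ring in which $u$ has valuation $1$ and $p$ has valuation $\wt e/p$. Let $j\ne0$ be the residue of $d(e-1)$ modulo $p$. The polynomial $E_j$ has degree less than $\wt e/p$, so its monomials have distinct valuations in $\fS/E_0$. By the choice of $\pi$, one of its coefficients has $p$-adic valuation at most $\nu+1$. Hence $u^{(\nu+2)\wt e/p}$ lies in the ideal $(E_0,uE_j)$. By \eqref{parts}, both $t(E_0\Theta)$ and $t(uE_j\Theta)$ are at most $t_0/p$. It follows that
\[
t_0-(\nu+2)\wt e/p\le t_0/p,\qquad\text{that is,}\qquad t_0\le(\nu+2)\varepsilon.
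\]
Since $\wt e/p\ge\varepsilon/2$, the recursion \eqref{rec} gives $t_i\le\varepsilon$ for all $i\ge2\nu+2$, and in particular for $i=4\nu$.
\end{proof}

The grading prevents a pole from being small without being absent.

\begin{prop}\label{extend}
Let $X$ and $X'$ be $p$-divisible $\Gamma$-groups, and let $N\ge1$. Assume that $a-a'$ has order at most $N$ in $\bZ/d\bZ$ for all $a$ in the type of $X$ and all $a'$ in the type of $X'$. Set $b=\lfloor\log_p\frac{peN}{p-1}\rfloor$. Then for every $\Gamma$-equivariant homomorphism $f\colon X[p^n]_{\wt k}\to X'[p^n]_{\wt k}$, the multiple $p^{4\nu+b}f$ extends to a homomorphism $X[p^n]\to X'[p^n]$.
\end{prop}

\begin{proof}
The schematic closure of the graph of $f$ is a finite flat $\Gamma$-group. Let $\alpha$ and $\beta$ be its projections to $X[p^n]$ and $X'[p^n]$. The generic fiber of $\alpha$ is an isomorphism, so by \S\ref{BK} (4) we may form
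\[
\fM(\alpha)^{-1}\fM(\beta)\colon\fM(X')/p^n\longrightarrow(\fM(X)/p^n)[1/u].
\]
This map is graded and commutes with $\varphi$. Let $\Theta$ be its matrix in homogeneous bases, and let $\Phi$ and $\Phi'$ be the matrices of $\varphi$ on $\fM(X)$ and $\fM(X')$. Then $\Phi\,\varphi(\Theta)=\Theta\,\Phi'$, and $\Psi=E\Phi^{-1}$ has entries in $\fS$. By Lemma \ref{poles} and the inequality $eN<p^b(p-1)$,
\[
t:=t(p^{4\nu+b}\Theta)\le\frac{de}{p^b(p-1)}<\frac dN.
\]
If $t>0$, then $u^{-t}$ occurs in an entry of $\Theta$, so $t\equiv a-a'\bmod d$ for some $a$ and $a'$ in the two types. But the order of $t$ in $\bZ/d\bZ$ is at least $d/t>N$. Hence $t=0$. Consequently, $p^{4\nu+b}\Theta$ is the matrix of $\fM(h)$ for some $h\colon X[p^n]\to X'[p^n]$. Since $h\alpha=p^{4\nu+b}\beta$, this $h$ extends $p^{4\nu+b}f$.
\end{proof}

\section{Comparing the images of local Kummer homomorphisms}\label{sec-loc}

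Let $k$ be a nonarchimedean local field of characteristic $0$ with absolute ramification index $e$. Let $A$ and $A'$ be nonzero abelian varieties over $k$ of dimensions at most $g$, let $f\colon A[p^n]\to A'[p^n]$ be a $k$-homomorphism, and let $F/k$ be a finite extension. We use the objects $T,G,C,M$ attached to $A$ in \S\ref{unif} and their counterparts $T',G',C',M'$ for $A'$. The numbers $N=N(A,A')$ and $\lambda$ are defined as in the introduction.

\subsection{The field of semiabelian reduction}\label{field}
Let $\wt k/\breve k$ be the minimal extension over which $A\times A'$ has semiabelian reduction, let $I$ be its Galois group, and let $p^{\omega_k}$ be the order of a Sylow $p$-subgroup of $I$.

If the residue characteristic is not $p$, then this subgroup is cyclic, so $\omega_k\le\lambda$ by \S\ref{inertia}. If the residue characteristic is $p$, then it is the image of the wild inertia group, and we set
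\[
\sigma=\Big\lfloor\log_p\frac{peN}{p-1}\Big\rfloor+4\ord_pe+5\omega_k.
\]
In this case,
\begin{equation}\label{zero}
eN<p-1\quad\text{implies}\quad\omega_k=\sigma=0.
\end{equation}
Indeed, $p$ is then odd. If $\omega_k>0$, some wild inertia element has two distinct eigenvalues $\zeta^{\pm1}$ of $p$-power order on one of $V_\ell A$ and $V_\ell A'$. It then has a nontrivial eigenvalue of $p$-power order on $\Hom(V_\ell A,V_\ell A')$, which would give $N\ge p$.

Still in residue characteristic $p$, let $X$ and $Y$ be the $p$-divisible groups of the models of $G$ and $C$ over $\wt\fo=\fo_{\wt k}$, let $X^0$ be the connected part of $X$, and let $Z$ be the constant group $M\otimes\bQ_p/\bZ_p$. Define $X'$, $Y'$, and $Z'$ likewise. All these groups carry semilinear actions of $I$.

\begin{lemma}\label{av-ext}
Suppose that the residue characteristic is $p$. For $U\in\{X^0,Y\}$, $U'\in\{X',Y',Z'\}$, and every $I$-equivariant $h\colon U[p^n]_{\wt k}\to U'[p^n]_{\wt k}$, the homomorphism $p^\sigma h$ extends over $\wt\fo$.
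\end{lemma}

\begin{proof}
Let $\Gamma\subset I$ be a complement to the wild inertia subgroup. It is cyclic of order $d$ prime to $p$, and its fixed field has absolute ramification index $p^{\omega_k}e$. Let $\zeta$ generate $\Gamma=\mu_d(W)$, and let $a$ and $a'$ lie in the types of $U$ and $U'$. By \S\ref{inertia}, $\zeta^a$ and $\zeta^{a'}$ are roots of the characteristic polynomials of a lift of $\zeta$ to the inertia group on $V_\ell A$ and on $V_\ell A'$, respectively. Hence $a-a'$ has order at most $N$. Proposition \ref{extend}, applied over the fixed field of $\Gamma$, gives the claim.
\end{proof}

\begin{prop}\label{tam}
Let $c_A$ and $c_{A'}$ be the Tamagawa factors over $F$. The map $\partial_f$ on $A(F)$ is killed by $c_Ac_{A'}$ if the residue characteristic is not $p$, and by $p^{2\sigma+\omega_k}c_Ac_{A'}$ if it is $p$.
\end{prop}

\begin{proof}
The kernel of $H^1(F,A')\to H^1(\breve F,A')$ has order $c_{A'}$; see \cite[Lemma 2.3 and Prop.~A.4]{Ces16}, and \cite[\S3.6, Cor.~10]{BLR90} for the passage to the completion. Moreover, $c_AA(F)$ lies in the identity component of the N\'eron model. We may therefore take a point $x$ of that identity component and study $\partial_f(x)$ over $\breve F$. If the residue characteristic is not $p$, then $x$ is divisible by $p^n$ in $A(\breve F)$, and we are done.

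Suppose that the residue characteristic is $p$, and set $\wt F=\breve F\wt k$. The $p$-part of $[\wt F:\breve F]$ divides $p^{\omega_k}$. By restriction and corestriction, it suffices to show that $p^{2\sigma}\partial_f(x)$ vanishes over $\wt F$. Let $\cA$ and $\cA'$ be the identity components of the N\'eron models over $\wt\fo$.

Apply Lemma \ref{av-ext} to the composite $X^0[p^n]_{\wt k}\to A'[p^n]_{\wt k}\to Z'[p^n]_{\wt k}$ induced by $f$. Its multiple by $p^\sigma$ extends to a homomorphism from a connected group to an \'etale one, and hence vanishes. Thus $p^\sigma f$ maps $X^0[p^n]_{\wt k}$ into $X'[p^n]_{\wt k}$. By a second application of the lemma, $p^{2\sigma}f$ extends to
\[
h\colon X^0[p^n]\longrightarrow X'[p^n]\subset\cA'.
\]

Since $\cA$ is semiabelian, its base change is the identity component of the N\'eron model over $\wt F$, so $x\in\cA(\fo_{\wt F})$. The group $\cA(\overline\bF_p)$ is divisible. After changing $x$ by an element of $p^n\cA(\fo_{\wt F})$, we may therefore assume that $x$ is a point of the formal group of $\cA$. On this formal group, multiplication by $p^n$ is finite flat with kernel $X^0[p^n]$. Hence the Kummer class of $x$ comes from $H^1_\fppf(\fo_{\wt F},X^0[p^n])$. By applying $h$, we see that $p^{2\sigma}\partial_f(x)$ comes from $H^1_\fppf(\fo_{\wt F},\cA')$. This group vanishes because $\cA'$ is smooth and $\fo_{\wt F}$ is strictly Henselian.
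\end{proof}

For filtered homomorphisms the Tamagawa factors play no role.

\begin{prop}\label{fil}
Suppose that $f(T[p^n])\subset T'[p^n]$ and $f(G[p^n])\subset G'[p^n]$. The map $\partial_f$ on $A(F)$ is killed by $p^{2\lambda}$ if the residue characteristic is not $p$, and by $p^{\sigma+\omega_k+\lambda}$ if it is $p$.
\end{prop}

\begin{proof}
The minimal extension of $F^{\mathrm{nr}}$ over which $A\times A'$ has semiabelian reduction is Galois over $F$. The fixed field $F_0$ of a Frobenius lift in it has degree dividing $\#I$ over $F$, and the reduction is semiabelian over $F_0$. The lattices $M$, $M'$ and the character groups of $T$, $T'$ are unramified over $F_0$. Frobenius acts on them with finite order, and the $p$-part of this order is at most $p^\lambda$. They therefore all become constant over a field $F_1$ with $\ord_p[F_1:F]\le\omega_k+\lambda$. By restriction and corestriction, it suffices to show that $p^\sigma\partial_f$ vanishes on $A(F_1)$, where we set $\sigma=0$ if the residue characteristic is not $p$.

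Since $H^1(F_1,M)=0$, every $x\in A(F_1)$ lifts to some $y\in G(F_1)$. The Kummer class of $y$ in $H^1(F_1,G[p^n])$ gives, by means of $f$, a class $\xi\in H^1(F_1,G')$ that maps to $\partial_f(x)$. The image of $\xi$ in $H^1(F_1,C')$ is $\partial_{\bar f}(\bar y)$, where $\bar y\in C(F_1)$ is the image of $y$ and $\bar f\colon C[p^n]\to C'[p^n]$ is induced by $f$. By Hilbert's Theorem 90, $H^1(F_1,G')\to H^1(F_1,C')$ is injective. It remains to show that $p^\sigma\partial_{\bar f}(\bar y)=0$.

The varieties $C$ and $C'$ extend to abelian schemes $\mathcal C$ and $\mathcal C'$ over $\fo_{F_1}$, and $p^\sigma\bar f$ extends to $\mathcal C[p^n]\to\mathcal C'[p^n]$. This is clear if these groups are \'etale. In residue characteristic $p$ it follows from Lemma \ref{av-ext}, because it may be checked after an extension of the valuation ring. The Kummer class of $\bar y$ comes from $H^1_\fppf(\fo_{F_1},\mathcal C[p^n])$, so $p^\sigma\partial_{\bar f}(\bar y)$ comes from $H^1_\fppf(\fo_{F_1},\mathcal C')$. This group vanishes by Lang's theorem.
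\end{proof}

\begin{prop}\label{converse}
Let $F$ be so large that $A$, $A'$, and their duals have semiabelian reduction with split tori and constant lattices over $F$, and that their $p^n$-torsion points are $F$-rational. If $\partial_f$ vanishes on $A(F)$, then $f(G[p^n])\subset G'[p^n]$ and $f(T[p^n])\subset T'[p^n]$.
\end{prop}

\begin{proof}
Kummer classes over $F$ are homomorphisms $\Gal(\overline F/F)\to A[p^n]$. We claim that the set of all their values is $G[p^n]$. The values lie in $G[p^n]$ because $G(F)\to A(F)$ is surjective. Conversely, an unramified homomorphism to $G[p^n]$ has trivial image in $H^1(F,C)$, because $C$ has good reduction. It then has trivial image in $H^1(F,G)$ by Hilbert's Theorem 90, so it is a Kummer class. Its value on Frobenius is arbitrary, and the claim follows. The claim also holds for $A'$, so $f(G[p^n])\subset G'[p^n]$.

By Tate local duality, the Kummer images of an abelian variety and of its dual are exact annihilators of each other. Hence the Cartier dual of $f$ also respects Kummer images and, by the above, finite parts. Since $T[p^n]$ is the annihilator of the finite part of $A^\vee[p^n]$, and likewise for $A'$, the second inclusion follows.
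\end{proof}

\section{Selmer groups over finite extensions}\label{sec-gl}

We return to the setting of Theorem \ref{main}.

\begin{lemma}\label{loc-gl}
Let $f\colon A[\phi]\to A'[\phi']$ be a $K$-homomorphism.
\begin{enumerate}[label={\upshape(\alph*)}]
\item If $\partial_f$ vanishes on $B(L_w)$ for all places $w$ of $L$, then $f_*(\Sel_\phi A_L)\subset\Sel_{\phi'}A'_L$.
\item If $\partial_f$ does not vanish on $B(L_w)$ for some finite place $w$, then this inclusion fails over a finite extension of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from the definitions. For (b), note that $\partial_f$ kills the open subgroup $\phi A(L_w)$. By Hensel's lemma, the points of $B(L_w)$ that are algebraic over $L$ are dense, so $\partial_f(x)\ne0$ for one such point $x$. The field $L(x)\subset L_w$ has $L_w$ as a completion. Over $L(x)$, the class $\kappa_\phi(x)$ lies in the Selmer group and $f_*\kappa_\phi(x)$ does not.
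\end{proof}

\subsection{Proof of Theorem \ref{main} (a)}\label{pf-a}
Set $m=\deg\phi$, and let $\psi\colon B\to A$ be the isogeny with $\phi\psi=m$. It maps $B[m]$ to $A[\phi]$, and $\kappa_\phi=\psi_*\kappa_m$. Hence $\partial_f=\partial_h$ for $h=f\psi\colon B[m]\to A'[m]$. Moreover, $N_v(B,A')=N_v(A,A')$.

Let $h_p$ be the $p$-primary component of $h$ for a prime $p\mid m$. At a finite place $w$, Proposition \ref{tam} and \eqref{zero} show that $\partial_{h_p}$ is killed by $c_{B,w}c_{A',w}$. It is also killed by a power of $p$, so it vanishes. At an infinite place it vanishes because the hypothesis forces $p$ to be odd. Lemma \ref{loc-gl} (a) now applies. \qed

\subsection{Proof of Theorem \ref{main} (b)}\label{pf-b}
The parenthetical claims follow from \S\ref{inertia} and from $N_g\ge2g$. This inequality also gives $s\ge2\lambda$, and for $v\mid p$ the invariants of \S\ref{field} for $k=K_v$ satisfy $s\ge\sigma+\omega_k+\lambda$. At an infinite place $2\partial_f=0$, so $p^s\partial_f=0$ because $s\ge1$ when $p=2$.

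If $f$ is filtered, then Proposition \ref{fil} shows that $p^s\partial_f$ vanishes on $A(L_w)$ for every $w$. For an arbitrary $f$, Proposition \ref{tam} shows the same for $cp^{2s}\partial_f$. Lemma \ref{loc-gl} (a) then gives (i) and (iii).

Under the hypothesis of (ii), Lemma \ref{loc-gl} (b) shows that $\partial_f$ vanishes on $A(L_w)$ for all $L$ and all finite $w$. Given a finite place $v$ of $K$, choose $L$ and $w\mid v$ with $L_w$ as large as Proposition \ref{converse} requires. That proposition shows that $f$ respects the toric and the finite parts at $v$. \qed

\section{Sharpness of the bound on the ramification}\label{sec-sharp}

The following lemma reduces the construction of exceptional triples to a question about finite flat models.

\begin{lemma}\label{fail}
Let $\phi\colon A\to B$ and $\phi'\colon A'\to B'$ be isogenies of abelian varieties over a number field $K$ that have potential good reduction everywhere, and let $f\colon A[\phi]\to A'[\phi']$ be a $K$-homomorphism. Suppose that, over a finite extension $F$ of some $K_v$ over which the reductions are good, $f$ does not extend to the finite flat kernels $\cG$ and $\cG'$ of $\phi$ and $\phi'$. Then $f_*(\Sel_\phi A_L)\not\subset\Sel_{\phi'}A'_L$ for some $L$ over which $A$ and $A'$ have good reduction everywhere.
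\end{lemma}

\begin{proof}
The hypothesis persists if $F$ is enlarged. We may therefore assume that $F=L_w$ for an $L$ over which the reductions are good everywhere. By Lemma \ref{loc-gl} (b), it suffices to show that $\partial_f\ne0$ on $B(F)$. The two Kummer images are $H^1_\fppf(\fo_F,\cG)$ and $H^1_\fppf(\fo_F,\cG')$ by \cite[Prop.~2.5]{Ces16}. Suppose that $f_*$ maps the first into the second.

Let $\cH\subset\cG\times\cG'$ be the closure of the graph of $f$, and let $\mathcal Q$ be the quotient. One has $\mathcal Q(\fo_F)=\mathcal Q(F)$, and $H^1_\fppf(\fo_F,\mathcal Q)$ injects into $H^1(F,\mathcal Q)$. Hence a class in $H^1(F,\cH)$ comes from $\fo_F$ as soon as its image in $H^1(F,\cG\times\cG')$ does. It follows that $\cH\to\cG$ induces a bijection on $H^1_\fppf(\fo_F,-)$.

By the Euler characteristic formula of Mazur and Roberts \cite{MR70}, the ratio $\#H^1_\fppf(\fo_F,\cG)/\#\cG(F)$ is the $(\#\cG)$-th root of the norm of the discriminant of $\cG$, and likewise for $\cH$. So $\cH$ and $\cG$ have the same discriminant, and $\cH\to\cG$ is an isomorphism. This means that $f$ extends, contrary to the hypothesis.
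\end{proof}

\subsection{Factoring $N_g$}\label{factor}
Call $n$ \emph{admissible} if $[\bQ(\mu_n):\bQ]\le2g$. Divisors of admissible integers are admissible, so $N_g=n_1n_2$ with $n_1$ and $n_2$ coprime and admissible. We may take $n_1,n_2\ge3$. Indeed, if one factor is at most $2$, then $N_g$ is admissible, hence divisible by $3$ and $4$ by maximality, and we may split it into its $2$-part and its odd part.

\begin{prop}\label{cm}
Let $n_1$ and $n_2$ be coprime admissible integers, and set $N=n_1n_2$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item If $N\mid p-1$, then $(p,g,\frac{p-1}N)$ is exceptional.
\item If $N\mid p+1$ and $n_1,n_2\ge3$, then $(p,g,\frac{p+1}N)$ is exceptional.
\end{enumerate}
\end{prop}

\begin{proof}
Let $R_i=\bZ[\mu_{n_i}]$ if $n_i\ge3$. Otherwise let $R_i$ be the ring of integers of an imaginary quadratic field in which $p$ splits. Choose an abelian variety $J_i$ with complex multiplication by $R_i$ and with a polarization of degree prime to $p$ that induces complex conjugation on $R_i$. Its dimension is at most $g$. Since $p$ is unramified in $R_i$, such objects exist, and with a fixed CM type and an auxiliary level structure their moduli scheme is finite \'etale over $R_i\otimes\bZ_{(p)}$. We may therefore define both of them over a number field $K_0$ unramified above $p$, with good reduction there. Fix a place of $\overline K_0$ above $p$.

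(a) The prime $p$ splits completely in $R_i$. At the fixed place, each $J_i[\fp^\infty]$ with $\fp\mid p$ is \'etale or multiplicative, and both cases occur. Choose $\fp_1$ and $\fp_2$ with $J_1[\fp_1^\infty]$ multiplicative and $J_2[\fp_2^\infty]$ \'etale. The Galois group acts on $J_i[\fp_i]$ through a character $\psi_i$ with values in $\bF_p^\times$.

Let $K/K_0$ be the extension cut out by $(\psi_2/\psi_1)^N$. Its degree divides $(p-1)/N$, so $e_v\le(p-1)/N$ for all $v\mid p$. Over $K$, the character $\psi_2/\psi_1$ takes values in $\mu_N=\mu_{n_1}\times\mu_{n_2}$, so it equals $\chi_1/\chi_2$ with $\chi_i$ valued in $\mu_{n_i}\subset R_i^\times$. Let $A_i$ be the twist of $J_i$ by $\chi_i$. Since $\psi_1\chi_1=\psi_2\chi_2$, there is a $K$-isomorphism $f\colon A_1[\fp_1]\to A_2[\fp_2]$. At the fixed place it goes from the generic fiber of a connected group to that of an \'etale group, so it does not extend. Lemma \ref{fail} applies to the isogenies with kernels $A_i[\fp_i]$.

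(b) Any prime $\fp_i\mid p$ of $R_i$ is stable under complex conjugation and has residue degree $2$. Thus $J_i[\fp_i^\infty]$ is self-dual of height $2$ and dimension $1$. Identify both residue fields with $\bF_{p^2}$ in such a way that $\bF_{p^2}$ acts through different embeddings on the Lie algebras of the special fibers of $J_1[\fp_1]$ and $J_2[\fp_2]$ at the fixed place.

The characters $\psi_i$ now take values in $\bF_{p^2}^\times$. By the Weil pairing, both $\psi_i^{p+1}$ equal the cyclotomic character, so $\psi_2/\psi_1$ takes values in $\mu_{p+1}$. The construction in (a) gives a field $K$ with $e_v\le(p+1)/N$ for all $v\mid p$ and an $\bF_{p^2}$-linear $K$-isomorphism $f\colon A_1[\fp_1]\to A_2[\fp_2]$. The Lie algebras show that $f$ and $f^{-1}$ cannot both extend, and Lemma \ref{fail} applies to one of them.
\end{proof}

\begin{rem}\label{lower}
In (a) one may use $J_i[\fp_i^{b+1}]$ in place of $J_i[\fp_i]$. For $p\equiv1\bmod N_g$, this gives a field with $e_v\le p^b(p-1)/N_g$ for all $v\mid p$ and a filtered homomorphism
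\[
f\colon A_1[p^{b+1}]\twoheadrightarrow A_1[\fp_1^{b+1}]\cong A_2[\fp_2^{b+1}]\subset A_2[p^{b+1}]
\]
such that $p^bf$ does not extend. By Lemma \ref{fail}, an exponent that works in Theorem \ref{main} (b)(i) for all fields with $e_v\le e$ must therefore be at least $\lfloor\log_p\frac{peN_g}{p-1}\rfloor$. For these $p$, our $s$ is at most five times this number.
\end{rem}

For the other primes we deform abelian varieties with complex multiplication. We use the notation of \S\ref{sec-ext} with $p$ odd and $\pi=(-p)^{1/e}$, so that $E=u^{\wt e}+p$. Given $a\in\bZ/d\bZ$ and an integer $r\in[0,\wt e]$ with $r\equiv(p-1)a\bmod d$, let $\cH(a,r)$ be the $\Gamma$-group of order $p$ whose Breuil--Kisin module is
\[
\fN(a,r)=\overline\bF_p[[u]]\,m,\qquad\deg m=a,\qquad\varphi(m)=u^rm.
\]

\begin{lemma}\label{deform}
Suppose that $a$ has order $n\ge3$ in $\bZ/d\bZ$, and that $r\in\{0,\wt e\}$ if $n\mid p-1$. Then there is an abelian variety $A$ over $k$ of dimension $\frac12[\bQ(\mu_n):\bQ]$, with a polarization of degree prime to $p$, that extends to an abelian scheme $\cA$ over $\wt\fo$ and for which $\cH(a,r)^\vee$ is a closed $\Gamma$-subgroup of $\cA[p]$.
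\end{lemma}

\begin{proof}
Let $S$ be the set of elements of order $n$ in $\bZ/d\bZ$. Choose $\epsilon\colon S\to\{0,1\}$ with $\epsilon_j+\epsilon_{-j}=1$, subject to
\[
\epsilon_a=r/\wt e\quad\text{if }pa=a,\qquad\qquad\epsilon_a=1,\ \ \epsilon_{a/p}=0\quad\text{if }pa\ne a.
\]
Let $\Gamma$ act through its quotient $\mu_n$ on an abelian variety with complex multiplication by $\bZ[\mu_n]$, polarized as in the proof of Proposition \ref{cm}. Let $\overline A$ be its reduction over $\overline\bF_p$, and let $D$ be the Dieudonn\'e module of $\overline A$, untwisted by Frobenius so as to match $\fM/u\fM$ in \S\ref{BK} (2). For a suitable CM type, $D$ has a basis $(m_j)_{j\in S}$ with
\[
\deg m_j=j,\qquad\varphi(m_j)=\alpha_jp^{\epsilon_j}m_{pj},\qquad\alpha_j\in W^\times.
\]
The polarization gives a perfect alternating form on $D$ that pairs $m_j$ only with $m_{-j}$ and satisfies $\langle\varphi x,\varphi y\rangle=p\,\varphi\langle x,y\rangle$.

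Set $\fM=\fS\otimes_WD$, and define a graded map $\Phi_0\colon\varphi^*\fM\to\fM$ by $1\otimes m_j\mapsto\alpha_jE^{\epsilon_j}m_{pj}$. It multiplies the form by $E$. If $pa=a$, set $\Phi=\Phi_0$. If $pa\ne a$, then $0<r<\wt e$ and we set $\Phi=V\Phi_0U$, where $U$ and $V$ are the elements of root subgroups of $\mathrm{Sp}(\varphi^*\fM)$ and $\mathrm{Sp}(\fM)$ with
\[
U(1\otimes m_a)=1\otimes m_a+u^r\otimes m_{a/p},\qquad
V(m_a)=m_a-\frac{\alpha_a}{\alpha_{a/p}}u^{\wt e-r}m_{pa}.
\]
Both are graded because $r\equiv(p-1)a$, both are the identity modulo $u$, and $V$ fixes $m_{pa}$. We compute
\[
\Phi(1\otimes m_a)=V(\alpha_aE\,m_{pa}+\alpha_{a/p}u^rm_a)=\alpha_{a/p}u^rm_a+p\,\alpha_am_{pa}.
\]
In both cases, after rescaling, $m_a$ spans a saturated submodule of $\fM/p$ isomorphic to $\fN(a,r)$.

The pair $(\fM,\Phi)$ is a graded self-dual Breuil--Kisin module that reduces to $D$ modulo $u$. By \S\ref{BK}, it defines a $\Gamma$-equivariant deformation over $\wt\fo$ of the polarized group $\overline A[p^\infty]$. The Serre--Tate theorem and Grothendieck's algebraization theorem give a polarized abelian scheme $\cA$ over $\wt\fo$ with a semilinear action of $\Gamma$, and its generic fiber descends to $k$. By construction, $\cH(a,r)$ is a quotient of $\cA[p]$. Hence $\cH(a,r)^\vee$ is a closed subgroup of $\cA[p]^\vee\cong\cA[p]$.
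\end{proof}

\begin{prop}\label{general}
Suppose that $p>2g+1$, and write $N_g=n_1n_2$ with $n_1,n_2\ge3$ as in \S\ref{factor}. Then $(p,g,e_0+1)$ is exceptional. If $n_1\mid p-1$, then so is $(p,g,e_0)$.
\end{prop}

\begin{proof}
Take $d=N_g$, which is prime to $p$. By the Chinese remainder theorem, there are $a_1,a_2\in\bZ/d\bZ$ of orders $n_1,n_2$ with $a_2=a_1+1$. Let $r_1\in[0,d)$ be congruent to $(p-1)a_1$, and set
\[
r_2=r_1+p-1,\qquad e=\lceil r_2/d\rceil\le e_0+1.
\]
If $n_1\mid p-1$, then $r_1=0$ and $e=e_0$. If $n_2\mid p-1$, then $d\mid r_2$, so $r_2=\wt e$. Lemma \ref{deform} therefore applies to both pairs $(a_i,r_i)$. It gives polarized abelian varieties $A_i$ over $k$ of dimensions $g_i\le g$, with subgroups $H_i$ of order $p$.

The graded map $\fN(a_2,r_2)\to\fN(a_1,r_1)$ given by $m\mapsto um$ commutes with $\varphi$. It is not surjective, but it becomes bijective when $u$ is inverted. Hence there is a $k$-isomorphism $f\colon H_1\to H_2$, and the closures of $H_1$ and $H_2$ over $\wt\fo$ have different discriminants. It remains to realize this situation over a number field.

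Consider the quasi-projective $\bZ[1/p]$-scheme that parametrizes tuples $(A_1,H_1,A_2,H_2,f)$ in which the $A_i$ are linearly rigidified polarized abelian schemes of the given dimensions and degrees, the $H_i$ are subgroups of order $p$, and $f\colon H_1\to H_2$ is an isomorphism. It is finite \'etale over a product of two of the moduli schemes of \cite[\S7.2]{MFK94}. Let $Y$ be the part of its generic fiber where the polarizations have the same elementary divisors as ours, and let $\mathcal Y$ be the closure of $Y$.

By complex uniformization, $Y$ is smooth. It is geometrically irreducible: the polarizations have degrees prime to $p$, so the monodromy acts on the $p$-torsion through the full group $\mathrm{Sp}_{2g_1}(\bF_p)\times\mathrm{Sp}_{2g_2}(\bF_p)$, which is transitive on the triples $(H_1,H_2,f)$. The map $\mathcal Y\to\Spec\bZ[1/p]$ is surjective, because $Y$ has points given by products of elliptic curves with complex multiplication.

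Let $\Omega\subset Y(k)$ be the set of points at which both varieties have good reduction over $\wt k$ and the closures of $H_1$ and $H_2$ have different discriminants. Both conditions are open in the $p$-adic topology, and we have shown that $\Omega$ is not empty. Since $Y$ is smooth, $\Omega$ meets $Y(k_1)$ for some finite unramified extension $k_1$ of $\bQ_p(\pi)$. Choose a number field $K_0$ that has a single place $v_0$ above $p$, with completion $k_1$.

We now apply the theorem of Moret-Bailly \cite[Thm.~1.3]{MB89}. It says that an irreducible separated scheme of finite type, surjective over $\mathcal O_{K_0}[1/p]$ and with smooth geometrically irreducible generic fiber, has an $\mathcal O_K[1/p]$-point for some finite $K/K_0$ in which $v_0$ splits completely, and that one may require all localizations of this point above $v_0$ to lie in a given nonempty open set of $k_1$-points. (No condition is imposed at the infinite places.) For $\mathcal Y$ and $\Omega\cap Y(k_1)$, we obtain a tuple $(A_1,H_1,A_2,H_2,f)$ over a field $K$ with $e_v=e$ for all $v\mid p$. The $A_i$ have potential good reduction everywhere, and above $p$ the maps $f$ and $f^{-1}$ do not both extend. By Lemma \ref{fail}, $(p,g,e)$ is exceptional.
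\end{proof}

\subsection{Proof of Theorem \ref{main} (c)}\label{pf-c}
If $e<e_0$, then $eN_g<p-1$. Part (a), applied to $f$ and to $f^{-1}$, shows that $(p,g,e)$ is not exceptional.

An exceptional triple remains so when $e$ increases. If $p\le2g+1$, then $(p,g,1)$ is exceptional by Proposition \ref{cm} (a) with $n_1=p-1$ and $n_2=1$. If $p>2g+1$, then $(p,g,e_0+1)$ is exceptional by Proposition \ref{general}. If $p\equiv\pm1\bmod N_g$, then $e_0=(p\mp1)/N_g$, and Proposition \ref{cm} applies. Finally, if $g=1$, $p>3$, and $p\not\equiv-1\bmod12$, then $3$ or $4$ divides $p-1$, and the last assertion of Proposition \ref{general} applies. The optimality of $N_g$ follows by taking any prime $p\equiv1\bmod N_g$. \qed

\appendix
\section{Breuil--Kisin modules and uniformization}

\subsection{Breuil--Kisin modules}\label{BK}
Let $W=W(\overline\bF_p)$ and $\fS=W[[u]]$, with the Frobenius $\varphi$ given by $u\mapsto u^p$. Let $E\in W[u]$ be an Eisenstein polynomial. A \emph{Breuil--Kisin module} is a finitely generated $\fS$-module $\fM$ with a semilinear map $\varphi$ whose linearization $\Phi\colon\varphi^*\fM\to\fM$ has cokernel killed by $E$.

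There is an anti-equivalence of exact categories $X\mapsto\fM(X)$ from the $p$-divisible groups over $\fS/E$ to the free Breuil--Kisin modules. There is also one from the finite flat group schemes of $p$-power order to the Breuil--Kisin modules that are killed by a power of $p$ and have no $u$-torsion, and $\fM(X[p^n])=\fM(X)/p^n$. This is due to Kisin \cite{Kis06} for odd $p$, and to Kim, Lau, and Liu for $p=2$; see \cite{Lau14} for all $p$. We use the following properties, the last of which is \cite[Prop.~1]{VZ12}.
\begin{enumerate}
\item The functor commutes with base change along $u\mapsto\zeta u$, for roots of unity $\zeta$ of order prime to $p$ with $E(\zeta u)=E(u)$.
\item The Frobenius twist of $\fM(X)/u\fM(X)$ is, functorially, the contravariant Dieudonn\'e module of the special fiber of $X$.
\item If $E(0)=p$, then Cartier duality of $p$-divisible groups corresponds to $(\fM,\Phi)\mapsto(\fM^*,E(\Phi^*)^{-1})$, compatibly with (2).
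\item A homomorphism $h$ of finite flat group schemes is an isomorphism on generic fibers if and only if $\fM(h)[1/u]$ is bijective.
\end{enumerate}

\subsection{Uniformization}\label{unif}
Let $A$ be an abelian variety over a nonarchimedean local field $k$ of characteristic $0$. There are an extension $0\to T\to G\to C\to0$ over $k$ of an abelian variety $C$ with potential good reduction by a torus $T$, a Galois stable lattice $M\subset G(\overline k)$ of rank $\dim T$, and a Galois equivariant isomorphism $G(\overline k)/M\cong A(\overline k)$; see \cite[\S1]{BX96}. In particular, $T[n]\subset G[n]\subset A[n]$ and $A[n]/G[n]\cong M/nM$. Under the Weil pairing, $T[n]$ is the annihilator of the finite part of $A^\vee[n]$.

Over an extension where the reduction of $A$ is semiabelian, $M$ and $T$ are unramified and $G$ extends to an extension of an abelian scheme by a torus. The formal completion of this model along its special fiber is that of the identity component of the N\'eron model of $A$ \cite[IX]{SGA7}.

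\subsection{Eigenvalues of inertia}\label{inertia}
Let $\gamma$ be an element of the inertia group, and let $\ell$ differ from the residue characteristic. The characteristic polynomial of $\gamma$ on $V_\ell A$ is a product of cyclotomic polynomials that does not depend on $\ell$, and the reduction is semiabelian if and only if every $\gamma$ is unipotent \cite[IX, 3.5 and 4.3]{SGA7}. If $\dim A\le g$, an eigenvalue of order $p^i>1$ therefore satisfies $p^{i-1}(p-1)\le2g$, that is, $i\le\lambda$. In residue characteristic $p$, the image of the wild inertia group is a $p$-group with rational character. By Schur's bound \cite[Thm.~2]{Ser07}, its order divides $p^\mu$ with $\mu=\sum_{i\ge0}\lfloor 2g/(p^i(p-1))\rfloor\le2gp/(p-1)^2$.

The element $\gamma$ acts by automorphisms of finite order on $M$ and on the special fibers of the models of $G$ and $C$. An endomorphism of a semiabelian variety over $\overline\bF_p$ has the same characteristic polynomial, with integer coefficients, on the Dieudonn\'e module and on the $\ell$-adic Tate module. For tori this is seen on the character group, and for abelian varieties see \cite[V]{Dem72}. Consequently, the eigenvalues of $\gamma$ on $M$ and on the Dieudonn\'e modules of these special fibers, together with all their Galois conjugates, are roots of its characteristic polynomial on $V_\ell A$.

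\end{document}
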